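\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Pa}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\str}{\operatorname{str}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{rmk}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}

\begin{document}

\begin{center}
{\Large\bf Wilson Lines of $NQ$-Manifolds from Parallel Sections}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Bonechi, Qiu and Zabzine attached Wilson lines and loops to a representation of an $NQ$-manifold, and determined in what sense these are independent of trivializations and invariant under homotopies. We give a short proof of their theorem in which no variation of a path-ordered exponential is computed. The Wilson line is closed because the parallel sections form a subcomplex. Homotopy invariance is this same fact for a larger test manifold, a change of trivialization becomes a homotopy through the substitution $\theta\to s\theta$, and the loops are a special case of the lines.
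\end{abstract}

\tableofcontents

\section{Introduction}\label{sec_intro}

A representation of an $NQ$-manifold $(\M,Q)$, in the sense of Vaintrob \cite{Vaintrob}, is a graded vector bundle $\E\to\M$ whose sections carry a differential $\hat Q$ extending $Q$. Flat bundles and the representations up to homotopy of ref.~\cite{AC} are the basic examples. In ref.~\cite{BQZ}, Bonechi, Qiu and Zabzine defined the parallel transport, or Wilson line, of $\E$ along a super-curve. This is an $NQ$-map
\[ T[1][0,1]\times\Pa\longrightarrow\M, \]
where the test manifold $\Pa$ is an $NQ$-manifold of parameters. The aim of this note is a short proof of their main theorem.

The transition functions of $\E$ may have entries of positive degree. Along a super-curve such entries depend on the odd coordinate $\theta=dt$, and the Wilson line then feels a change of trivialization in the interior of the curve. The theorem, which is the last proposition of sec.~6 of ref.~\cite{BQZ}, says what remains of the classical picture. The Wilson \emph{line} is independent of the trivialization and homotopy invariant when it is probed by a test manifold with zero $Q$-structure. The Wilson \emph{loop} has both properties for every test manifold. We prove these statements as thm.~\ref{main}. The argument also shows that the restriction on $\Pa$ can be dropped for all probes of degree zero, and this is how the loops are obtained.

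The original proof computes three variations of the path-ordered exponential: under the BRST differential, under a change of trivialization and under a homotopy. A computation of the first kind is also used by Mnev \cite{Mnev} for AKSZ observables. Chen's iterated integrals \cite{Chen} underlie the related constructions of Igusa \cite{Igusa} for superconnections, of Arias Abad and Sch\"atz \cite{AS} for Lie algebroids, and of Holtrop and Pedregal \cite{HP} for higher Lie algebroids. For flat superconnections, the fact that transport is a chain map is found in refs.~\cite{AC,Igusa}, and its naturality up to coherent homotopy in ref.~\cite{AQV}. Closest to our approach is the work of Brahic and Frejlich \cite{BF}. They show by means of flows that the pull-back of a representation up to homotopy along a Lie algebroid homotopy is a product, and they also prove the homotopy invariance of its cohomology. For ordinary representations see Jotz and Marchesini \cite{JM}.

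Our one lemma, lem.~\ref{parallel}, is a version of these transport results, and its conclusion is not new. We formulate it after the model of Cartan's basic forms, so that it follows at once from $\hat Q^2=0$. The point of the note is that no further property of the transport has to be worked out, because both a homotopy and a change of trivialization can be absorbed into the test manifold. Two other classical ideas are borrowed: the homotopy formula of de Rham theory \cite{BT}, and the Chern--Weil device of comparing two choices by joining them over a cylinder \cite{MS}.

Secs.~\ref{sec_rep} and \ref{sec_points} recall the definitions. The whole proof is in sec.~\ref{sec_WL}; it takes no result from the works above, and relies only on existence, uniqueness and smooth dependence on parameters for linear ordinary differential equations. In sec.~\ref{sec_sum} we compare it with the original argument. The appendix contains two examples showing that the hypotheses are needed.

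As for conventions, everything is smooth, the ground field is $\mathbb R$ or $\mathbb C$, and parity is degree modulo 2. Bundles have finite rank, as the trace requires, and frames are homogeneous. Signs follow the Koszul rule.

\section{Representations of $NQ$-Manifolds}\label{sec_rep}

The functions on an $NQ$-manifold $\M$ have degrees $\geq0$, and $Q$ is a derivation of degree 1 with $Q^2=0$. A \emph{representation} is a locally free sheaf $\E$ of graded $C^\infty(\M)$-modules with an operator $\hat Q$ of degree 1 such that
\[ \hat Q(\sigma f)=(\hat Q\sigma)f+(-1)^{|\sigma|}\sigma\,Qf,\qquad \hat Q^2=0. \]
A section killed by $\hat Q$ is called \emph{closed}. Let $\zeta_\alpha$ be a local frame and write $(-1)^\alpha$ for $(-1)^{|\zeta_\alpha|}$. As in ref.~\cite{BQZ}, the matrix $T$ is defined by $\hat Q\zeta_\alpha=(-1)^\beta\zeta_\beta T^\beta_{~\alpha}$, so that
\begin{equation}\label{components}
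\hat Q(\zeta_\alpha u^\alpha)=(-1)^\alpha\zeta_\alpha\big(Qu^\alpha+T^\alpha_{~\beta}u^\beta\big).
\end{equation}

Representations pull back along $NQ$-maps, by pulling back $T$. Duals and tensor products are representations by the Leibniz rule. In particular, a closed section of $\E^*$ and a closed section of $\E$ pair to a closed function. Likewise, a degree 0 section of $\Hom(\E,\F)=\F\otimes\E^*$ is closed exactly when it is a chain map.

The supertrace $\str(\sigma\otimes\varphi)=(-1)^{|\sigma||\varphi|}\varphi(\sigma)$ is the pairing on $\E\otimes\E^*$, so it too commutes with the differentials. On an endomorphism $X$ of degree 0 it equals $\sum_\alpha(-1)^\alpha X^\alpha_{~\alpha}$.

\section{Super-Curves, Probes and Homotopies}\label{sec_points}

Let $(\Pa,d)$ be an $NQ$-manifold. The $Q$-structure of $T[1][0,1]\times\Pa$ is $\theta\partial_t+d$, and a \emph{super-curve} is an $NQ$-map $C:T[1][0,1]\times\Pa\to\M$. Fixing $t$ and putting $\theta=0$ defines an $NQ$-map $\Pa\to T[1][0,1]\times\Pa$. Hence $C^*\E$ restricts to a representation $\E_t$ of $\Pa$, and the evaluation of sections $\sigma\mapsto\sigma(t)$ is a chain map. The Wilson line will be a section of
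\[ \W_C=\Hom(\E_0,\E_1). \]
In the functor of points approach of ref.~\cite{BQZ} (see the opening of sec.~6 there), such a section is observed through maps of differential graded modules into $C^\infty(\Pa)$. We allow these maps to have any degree.

\begin{defi}
A \emph{probe} of degree $n$ for $C$ is a closed section $\lambda$ of $\W_C^*$ of degree $n$. Equivalently, it is a module map $\lambda:\Gamma(\W_C)\to C^\infty(\Pa)$ of degree $n$ with $d\circ\lambda=(-1)^n\lambda\circ\hat Q$.
\end{defi}

\begin{defi}
A \emph{homotopy} of super-curves is a super-curve $H$ with test manifold
\[ \Pa'=T[1][0,1]\times\Pa, \]
whose new coordinates we call $(s,\vartheta)$. A homotopy of probed super-curves is such an $H$ together with a probe $\Lambda$ for it. We write $(C_s,\lambda_s)$ for the restriction of $(H,\Lambda)$ to a fixed $s$ and $\vartheta=0$.
\end{defi}

The ends of the curve are allowed to move. If they are fixed, meaning that $H$ does not depend on $(s,\vartheta)$ at the two ends, then $\W_H$ is pulled back from $\Pa$ and any probe for $C_0$ extends as a constant. When they move the probe can still be carried along, see rmk.~\ref{carry}.

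\section{Wilson Lines}\label{sec_WL}

\subsection{Definition and Parallel Sections}

A \emph{trivialization} along $C$ consists of a subdivision of $[0,1]$ and, for each of its intervals $[a,b]$, a frame of $C^*\E$ over $T[1][a,b]\times\Pa$. Frames pulled back from patches of $\M$ are the main example. Since $[0,1]$ is compact, trivializations exist locally on $\Pa$.

\begin{defi}[\cite{BQZ}]\label{def_U}
On one interval, the path-ordered exponential $U(t,a)=\mathbb P\exp\big(-\int_a^t dt'd\theta\;T\big)$ is the solution of
\begin{equation}\label{ode}
\partial_tU(t,a)=-(\partial_\theta T)\,U(t,a),\qquad U(a,a)=1.
\end{equation}
We regard $U(b,a)$ as the matrix of a degree 0 map $\E_a\to\E_b$. The \emph{Wilson line} $U_C\in\Gamma(\W_C)$ is the composite of these maps over all intervals.
\end{defi}

Written in the frames, this composite is the spliced line of ref.~\cite{BQZ}, with a transition function at each subdivision point. To solve Eq.~\ref{ode}, expand it in the coordinates of positive degree on $\Pa$. Each entry of $U$ has a fixed degree, so one gets a finite linear system with smooth parameters, which has a unique smooth solution. By uniqueness, $U_C$ is unchanged when the subdivision is refined, and it is \emph{natural}: it commutes with pull-back along maps of test manifolds.

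Let a representation $\F$ of $T[1][a,b]\times\Pa$ be given together with a frame. Call a section $\sigma$ \emph{horizontal} if its components do not contain $\theta$, and \emph{parallel} if both $\sigma$ and $\hat Q\sigma$ are horizontal.

\begin{Lem}\label{parallel}
The parallel sections form a subcomplex. Evaluation at $a$ maps it bijectively onto $\Gamma(\F_a)$, and $\sigma(b)=U(b,a)\sigma(a)$ for every parallel $\sigma$. Consequently, for every test manifold and every trivialization,
\[ \hat QU_C=0. \]
\end{Lem}

\begin{proof}
The first claim holds because $\hat Q^2=0$. Apply Eq.~\ref{components}, with $Q=\theta\partial_t+d$, to a horizontal section $\zeta_\alpha u^\alpha$. The terms containing $\theta$ vanish exactly when
\[ \partial_tu+(\partial_\theta T)u=0, \]
that is, when $u(t)=U(t,a)u(a)$. This gives the second claim. Both evaluations are chain maps, hence so is $U(b,a)$, and so is the composite $U_C$.
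\end{proof}

We now apply the lemma to the test manifold $\Pa'$. The hypothesis on $\Pa$ and on the degree $n$ of the probe will always be
\begin{equation}\label{hyp}
d=0\qquad\textrm{or}\qquad n=0.
\end{equation}

\begin{Cor}\label{cylinder}
Let $(H,\Lambda)$ be a homotopy of probed super-curves with a trivialization along $H$, and compute each $U_{C_s}$ in the restricted trivialization. If Eq.~\ref{hyp} holds, then $\lambda_s(U_{C_s})$ does not depend on $s$.
\end{Cor}

\begin{proof}
Both $\Lambda$ and $U_H$ are closed, so $\Lambda(U_H)$ is a closed function of degree $n$ on $\Pa'$. Write it as $f_s+\vartheta g_s$. By naturality $f_s=\lambda_s(U_{C_s})$, and the coefficient of $\vartheta$ in $(\vartheta\partial_s+d)(f_s+\vartheta g_s)=0$ reads
\begin{equation}\label{variation}
\partial_sf_s=dg_s.
\end{equation}
The right side vanishes if $d=0$. If $n=0$, then $g_s$ has degree $-1$ and is itself zero.
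\end{proof}

\subsection{Trivialization Independence}

\begin{Prop}\label{triv}
If Eq.~\ref{hyp} holds, then $\lambda(U_C)$ does not depend on the trivialization.
\end{Prop}

\begin{proof}
Given two trivializations, pass to a common subdivision. On each interval the two frames are $\zeta$ and $\zeta\,\Omega(t,\theta)$, where $\Omega$ is an invertible matrix whose dependence on $\Pa$ is suppressed. Take the constant homotopy, obtained by pulling $(C,\lambda)$ back to $\Pa'$, and trivialize it on each interval by
\[ \zeta\,\Omega(t,s\theta). \]
This is a frame, since $\theta\to s\theta$ is a homomorphism of graded algebras and so preserves invertibility. By cor.~\ref{cylinder}, the frames $\zeta\,\Omega(t,\theta)$ and $\zeta\,\Omega(t,0)$ give the same $\lambda(U_C)$. But $\zeta\,\Omega(t,0)$ and $\zeta$ have the same horizontal sections. They therefore have the same parallel sections and, by lem.~\ref{parallel}, the same Wilson line.
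\end{proof}

In particular, the values of $\lambda(U_C)$ computed locally on $\Pa$ agree on overlaps, and define a function on all of $\Pa$.

\subsection{Homotopy Invariance}

\begin{Prop}\label{homotopy}
If Eq.~\ref{hyp} holds, then $\lambda_0(U_{C_0})=\lambda_1(U_{C_1})$ for every homotopy of probed super-curves.
\end{Prop}

\begin{proof}
The claim is local on $\Pa$. After shrinking $\Pa$, compactness lets us cut the range of $s$ into finitely many intervals over each of which $H$ has a trivialization. On each of them $\lambda_s(U_{C_s})$ is constant by cor.~\ref{cylinder}, and neighbouring constants agree by prop.~\ref{triv}.
\end{proof}

\begin{rmk}\label{carry}
Any homotopy $H$ carries along any probe $\lambda_0$. Working locally on $\Pa$ and on one interval of $s$ at a time, choose frames at the two ends of the curve and apply lem.~\ref{parallel} to $\W_H^*$ in the variable $s$. It extends $\lambda_0$ to a parallel section $\Lambda$. This section is closed, since $\hat Q\Lambda$ is parallel with initial value zero. For a probe built from a closed covector $z_\alpha$ at the final point and a closed vector $z^\alpha$ at the initial point, the extension is
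\[ \partial_sz_\alpha=z_\beta\,\partial_\vartheta T^\beta_{~\alpha}(1),\qquad
   \partial_sz^\alpha=-\partial_\vartheta T^\alpha_{~\beta}(0)\,z^\beta. \]
This is the rule by which homotopies act on the fibre coordinates in sec.~6.3 of ref.~\cite{BQZ},\footnote{The arXiv version prints the second equation without the minus sign. The sign is needed already for a flat line bundle.} so the deformations considered there are covered by prop.~\ref{homotopy}.
\end{rmk}

A \emph{super-loop} is an $NQ$-map $T[1]S^1\times\Pa\to\M$, where $S^1=\mathbb R/\mathbb Z$, and a homotopy of super-loops is a super-loop with test manifold $\Pa'$. A super-loop gives a super-curve $C$ with $\E_0=\E_1$, and its \emph{Wilson loop} is
\[ U_{\rm O}=\str U_C=\sum_\alpha(-1)^\alpha(U_C)^\alpha_{~\alpha}. \]
We can now collect the results.

\begin{Thm}\label{main}
Let $\E$ be a representation of an $NQ$-manifold $\M$.
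\begin{enumerate}
\item[(i)] Let $C$ be a super-curve whose test manifold has zero $Q$-structure. For every probe $\lambda$, the probed Wilson line $\lambda(U_C)$ is independent of the trivialization and invariant under homotopies. The same holds for an arbitrary test manifold if $\lambda$ has degree $0$.
\item[(ii)] For every test manifold $\Pa$, the Wilson loop is a closed function of degree $0$ on $\Pa$, independent of the trivialization and natural in $\Pa$. It is thus a well-defined function on the presheaf $\Pa\mapsto\Hom_{NQ}(T[1]S^1\times\Pa,\M)$. It is invariant under homotopies of super-loops.
\end{enumerate}
\end{Thm}

\begin{proof}
Part (i) is props.~\ref{triv} and \ref{homotopy}. The supertrace is a probe of degree 0 for every super-loop, over $\Pa$ as well as over $\Pa'$, so (i) gives both invariance statements in (ii). Finally $U_{\rm O}$ is closed and natural because $U_C$ and $\str$ are.
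\end{proof}

\section{Summary and Comparison}\label{sec_sum}

The only computation involving $T$ was to read off the coefficient of $\theta$ in Eq.~\ref{components}. It replaces the two integrations by parts in the appendix of ref.~\cite{BQZ} and the variation under homotopies in its sec.~6.3. We did not need the space of superfields with its auxiliary components, and neither the transition functions nor the trace called for separate cancellations. Compared with refs.~\cite{Igusa,AS,AQV,HP}, which construct the full hierarchy of higher homotopies, we used no identity between iterated integrals. What makes this possible is that lem.~\ref{parallel} holds for all test manifolds: it is applied to $\Pa'$, whose $Q$-structure is non-zero even when that of $\Pa$ vanishes.

The accompanying statements of ref.~\cite{BQZ} come out of the same argument. The BRST invariance of the Wilson line is lem.~\ref{parallel}. A change of trivialization whose entries have degree 0 does not contain $\theta$, so it leaves $U_C$ itself unchanged. So does a reparameterization $(t,\theta)\to(\phi(t),\phi'(t)\theta)$ fixing the ends, because it takes parallel sections to parallel sections. The base point of a loop is immaterial, since the rotation $(t,\theta)\to(t+cs,\theta+c\vartheta)$ is a homotopy.

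Without the hypothesis Eq.~\ref{hyp}, Eq.~\ref{variation} still shows that the probed line varies by a $d$-exact term. One can also do without the probe. For a trivialized homotopy with fixed ends, $\W_H$ is pulled back from $\Pa$, and we may write $U_H=U_{C_s}+\vartheta V_s$. The coefficient of $\vartheta$ in $\hat QU_H=0$ then gives
\[ U_{C_1}-U_{C_0}=\hat Q\int_0^1V_s\,ds. \]
For the homotopy in the proof of prop.~\ref{triv}, this says that over any test manifold a change of trivialization alters $U_C$ by a $\hat Q$-exact term. This is the finite form of the exactness found infinitesimally in sec.~6.2 of ref.~\cite{BQZ}.

\appendix
\section{Two Examples}

In both examples $\M=T[1]\mathbb R\times\Pa$, the super-curve $C$ is the inclusion, and the subscript of a frame element is its degree. We compare two frames that agree at $\theta=0$.

\begin{Exa}
The probe cannot be omitted from thm.~\ref{main}(i), even when $\Pa$ is a point. Take the frame $\zeta_0,\zeta_1$ with $\hat Q\zeta_0=\zeta_1$ and $\hat Q\zeta_1=0$, in which $U_C=1$. In the frame $\zeta_0,\ \tilde\zeta_1=\zeta_1+\zeta_0\theta$ we have $\hat Q(\zeta_0e^t)=\tilde\zeta_1e^t$. So $\zeta_0e^t$ and $\tilde\zeta_1e^t$ are parallel, and $U_C=e\cdot1$. The difference is exact, and is seen neither by a probe nor by the supertrace.
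\end{Exa}

\begin{Exa}
The hypothesis Eq.~\ref{hyp} cannot be omitted either. Let $n\geq1$ and let $y$ be a function of degree $n-1$ on $\Pa$ with $dy\neq0$. Take a frame of two closed sections $\zeta_0,\zeta_n$, in which $U_C=1$. In the frame $\zeta_0,\ \tilde\zeta_n=\zeta_n+\zeta_0\theta y$, the section $\tilde\zeta_n+\zeta_0\,t\,dy$ is horizontal and closed, hence parallel. Thus $U_C\zeta_n=\zeta_n+\zeta_0\,dy$. With $\zeta^0,\zeta^n$ the dual frame, the coefficient of $\zeta_0\otimes\zeta^n$ is a probe of degree $n$, and its value on $U_C$ changes from $0$ to $\pm dy$.
\end{Exa}

\begin{thebibliography}{99}

\bibitem{AC} C.~Arias Abad and M.~Crainic, \emph{Representations up to homotopy of Lie algebroids}, arXiv:0901.0319.

\bibitem{AQV} C.~Arias Abad, A.~Quintero V\'elez and S.~V\'elez V\'asquez, \emph{An $A_\infty$ version of the Poincar\'e lemma}, arXiv:1808.06682.

\bibitem{AS} C.~Arias Abad and F.~Sch\"atz, \emph{The $A_\infty$ de Rham theorem and integration of representations up to homotopy}, Int. Math. Res. Not. (2013), no.~16, 3790--3855, arXiv:1011.4693.

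\bibitem{BQZ} F.~Bonechi, J.~Qiu and M.~Zabzine, \emph{Wilson lines from representations of $NQ$-manifolds}, Int. Math. Res. Not., arXiv:1108.5358. Section numbers refer to the arXiv version.

\bibitem{BT} R.~Bott and L.~W.~Tu, \emph{Differential Forms in Algebraic Topology}, Springer, 1982, \S4.

\bibitem{BF} O.~Brahic and P.~Frejlich, \emph{Homotopy of representations up to homotopy}, arXiv:2607.14060.

\bibitem{Chen} K.-T.~Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. \textbf{83} (1977), 831--879.

\bibitem{HP} S.~Holtrop and J.~Pedregal, \emph{Higher holonomy for higher Lie algebroid connections on graded vector bundles}, arXiv:2611.09300.

\bibitem{Igusa} K.~Igusa, \emph{Iterated integrals of superconnections}, arXiv:0912.0249.

\bibitem{JM} M.~Jotz and R.~Marchesini, \emph{On the homotopy invariance of the twisted Lie algebroid cohomology}, arXiv:2407.19750.

\bibitem{MS} J.~Milnor and J.~Stasheff, \emph{Characteristic Classes}, Princeton University Press, 1974, Appendix C.

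\bibitem{Mnev} P.~Mnev, \emph{A construction of observables for AKSZ sigma models}, arXiv:1212.5751.

\bibitem{Vaintrob} A.~Yu.~Vaintrob, \emph{Lie algebroids and homological vector fields}, Russian Math. Surveys \textbf{52} (1997), 428--429.

\end{thebibliography}

\end{document}
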